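\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\la}{\lambda}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Converse to the Lecture Hall Theorem]{Polynomic Sequences and a Converse to the Lecture Hall Theorem}
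\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A17, 05A15, 11P84, 11A55, 52B20}

\begin{document}

\begin{abstract}
In 1997, Bousquet-M\'elou and Eriksson asked for which sequences $\s$ the generating function of the $\s$-lecture hall partitions is a product $\prod_i(1-q^{e_i})^{-1}$. They showed that the $(k,\ell)$-sequences have this property, even when parts in even and odd positions are weighted separately, and they conjectured that essentially all examples come from these.

We prove two converse theorems. The first solves the problem for nondecreasing sequences in which consecutive terms are coprime. The increasing solutions are exactly the $(k,\ell)$-sequences. When the term $1$ may be repeated, there is exactly one further family, which we obtain from a three-parameter extension of the lecture hall theorem. The second theorem has no arithmetic hypothesis. The even-odd generating function of an increasing sequence is a product if and only if the sequence is a multiple of a $(k,\ell)$-sequence preceded by a chain of divisors. Both theorems hold for each length separately.
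\end{abstract}

\maketitle

\tableofcontents

\section{Overview}

This paper determines, in two settings, which sequences have a lecture hall theorem.

\subsection{Lecture hall partitions and product formulas}

Let $\s=(s_1,\dots,s_n)$ be a sequence of positive integers. The \emph{$\s$-lecture hall partitions} are the elements of
\[
\LL_n^{(\s)}=\Bigl\{\la\in\Z^n:\ 0\le\frac{\la_1}{s_1}\le\dots\le\frac{\la_n}{s_n}\Bigr\}.
\]
We write $|\cdot|$ for the sum of the entries of a vector, and we put
\[
\wt(\la)=(\la_n+\la_{n-2}+\cdots,\ \la_{n-1}+\la_{n-3}+\cdots),\qquad X^{(i,j)}=x^iy^j .
\]
The \emph{even-odd generating function} and its specialization are
\[
G_n^{(\s)}(x,y)=\sum_{\la\in\LL_n^{(\s)}}X^{\wt(\la)},\qquad
f_n^{(\s)}(q)=G_n^{(\s)}(q,q)=\sum_{\la\in\LL_n^{(\s)}}q^{|\la|}.
\]
As in Savage's survey \cite{Savage}, we call $\s$ \emph{polynomic} if $f_n^{(\s)}(q)=\prod_{i=1}^n(1-q^{e_i})^{-1}$ for some positive integers $e_i$. The lecture hall theorem \cite{BME1} says that $(1,2,\dots,n)$ is polynomic, with $e_i=2i-1$.

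Given integers $k,\ell,m\ge2$, put $\kappa_i=\ell$ for odd $i$ and $\kappa_i=k$ for even $i$. The \emph{$(k,\ell;m)$-sequence} $\ba=(a_1,\dots,a_n)$ of length $n$ is defined by
\[
a_1=1,\qquad a_2=m,\qquad a_{i+1}=\kappa_ia_i-a_{i-1}\quad(i\ge2).
\]
For $m=\ell$ this is the \emph{$(k,\ell)$-sequence} of \cite{BME2}. To $k$, $\ell$ and $n$ we attach the vectors
\begin{equation}\label{eq:edef}
\be_0=(0,-1),\qquad \be_1=(1,0),\qquad \be_{i+1}=\kappa_{n-i}\be_i-\be_{i-1},
\end{equation}
and the integers $e_i=|\be_i|$. They depend on $n$ only through its parity.

\begin{theorem}[Bousquet-M\'elou and Eriksson \cite{BME2}]\label{thm:kl}
The $(k,\ell)$-sequence $\ba$ of length $n$ satisfies $G_n^{(\ba)}=\prod_{i=1}^n(1-X^{\be_i})^{-1}$. In particular, it is polynomic.
\end{theorem}

There is a simple way to enlarge this family. Call $\s$ \emph{standard} if, for some $h$, we have $s_1\mid s_2\mid\dots\mid s_h$ and $(s_h,\dots,s_n)/s_h$ is a $(k,\ell)$-sequence. Standard sequences inherit a product formula from Theorem~\ref{thm:kl}; see Lemma~\ref{lem:prefix}. Bousquet-M\'elou and Eriksson conjectured that, in a suitable sense, the $(k,\ell)$-sequences account for all polynomic sequences (we follow the account of their conjecture in \cite[Section~1.2]{BBKSZ}).

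\subsection{Polynomic sequences and self-reciprocity}

Earlier work on the converse uses the fact that a product is \emph{self-reciprocal}: it satisfies $f(1/q)=\pm q^df(q)$ for some $d\ge 0$. We will need two results of this kind.

\begin{theorem}[Bousquet-M\'elou and Eriksson \cite{BME2}; see {\cite[Theorem~1.2]{BBKSZ}}]\label{thm:recip}
Let $\s$ be nondecreasing, with consecutive terms coprime. Then $f_n^{(\s)}$ is self-reciprocal if and only if $s_1\mid s_2+1$ and $s_i\mid s_{i-1}+s_{i+1}$ for $1<i<n$.
\end{theorem}

\begin{theorem}[Beck, Braun, K\"oppe, Savage and Zafeirakopoulos \cite{BBKSZ}]\label{thm:gor}
For any $\s$, the function $f_n^{(\s)}$ is self-reciprocal if and only if there are integers $c_1=1,c_2,\dots,c_n$ with $c_is_{i-1}-c_{i-1}s_i=\gcd(s_i,s_{i-1})$ for $1<i\le n$.
\end{theorem}

These conditions say that the cone spanned by $\LL_n^{(\s)}$ is Gorenstein, with Gorenstein point $(c_1,\dots,c_n)$. They were used in \cite{BBKSZ} to show that a positive sequence given by $s_0=0$, $s_1=1$, $s_i=\ell s_{i-1}+bs_{i-2}$, with $b\ne0,-1$, has only finitely many polynomic initial segments. Self-reciprocity cannot settle the general question, however. Theorem~\ref{thm:recip} leaves the quotients $(s_{i-1}+s_{i+1})/s_i$ completely free, whereas those of a $(k,\ell)$-sequence alternate between two values.

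Our first main result is a complete classification under the hypotheses of Theorem~\ref{thm:recip}. We write $1^t$ for a string of $t$ ones.

\begin{theorem}\label{thm:A}
Let $\s$ be a nondecreasing sequence of at least two positive integers, with consecutive terms coprime. Then $\s$ is polynomic if and only if $\s=(1^t,\ba)$, where $t\ge0$, $\ba$ is a $(k,\ell;m)$-sequence of some length $n$, and one of the following holds:
\begin{enumerate}[\rm(i)]
\item $m=\ell$;
\item $m<\ell$, $n\ge4$, and $t\ge m\,e_{n-1}-|\ba|$.
\end{enumerate}
In case {\rm(ii)} we have $t\ge\floor{n/2}-1\ge1$.
\end{theorem}

Throughout, \emph{increasing} means strictly increasing. The last assertion of the theorem gives the following.

\begin{corollary}\label{cor:A}
Suppose that consecutive terms of $\s$ are coprime.
\begin{enumerate}[\rm(a)]
\item If $\s$ is increasing, of finite length at least $2$, then $\s$ is polynomic if and only if it is a $(k,\ell)$-sequence.
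\item If $\s$ is infinite, nondecreasing and nonconstant, then infinitely many of its initial segments are polynomic if and only if $\s$ is a $(k,\ell)$-sequence preceded by $t\ge0$ ones.
\end{enumerate}
\end{corollary}

Case (ii) provides nonstandard polynomic sequences with arbitrarily many distinct terms. For example, the $(3,3;2)$-sequence $1,2,5,13,34,\dots$ consists of every second Fibonacci number. No initial segment of length at least $4$ is polynomic, but each becomes polynomic when enough ones are placed in front of it. The exponents are $1,4,11,18,21$ for $(1,1,2,5,13)$, and they are $1,4,11,29,47,54,56,57$ for $(1,1,1,1,2,5,13,34)$.

\subsection{The even-odd generating function}

Our second main result is the converse of Theorem~\ref{thm:kl} in its two-variable form. It assumes nothing about common divisors.

\begin{theorem}\label{thm:B}
Let $\s$ be an increasing sequence of $n$ positive integers. Then $G_n^{(\s)}(x,y)$ is a finite product of factors $(1-x^iy^j)^{-1}$, with $i,j\ge0$, if and only if $\s$ is standard.
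\end{theorem}

The one-variable problem for sequences whose consecutive terms have common factors is not covered by these theorems, and it remains open.

In Section~\ref{sec:three} we factor the generating function of every $(k,\ell;m)$-sequence. In Section~\ref{sec:cf} we approximate a general sequence by a $(k,\ell;m)$-sequence, by truncating a continued fraction, and deduce Theorem~\ref{thm:A}. Section~\ref{sec:free} proves Theorem~\ref{thm:B} by a different method, based on the monoid of exponents that occur in a product. Section~\ref{sec:end} answers a question of \cite{BBKSZ} on Gorenstein points and lists open problems.

\section{A three-parameter lecture hall theorem}\label{sec:three}

\subsection{Background}\label{sec:background}

We write $\N=\{0,1,2,\dots\}$, $\bx=(1,0)$ and $\by=(0,1)$. Every $f\in1+q\Z[[q]]$ has a unique expansion
\[
f=\prod_{d\ge1}(1-q^d)^{-\chi_d(f)},\qquad \chi_d(f)\in\Z,
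\]
and $\chi_d(f)$ depends only on $f$ modulo $q^{d+1}$. The same holds in two variables, with total degree in place of degree. If $\s$ is polynomic, then $\chi_d(f_n^{(\s)})\ge0$ for all $d$.

\begin{lemma}\label{lem:prefix}
If $s_1$ divides every $s_i$, then $G_n^{(\s)}=G_{n-1}^{(s_2,\dots,s_n)}\big/\bigl(1-X^{\wt(\s)/s_1}\bigr)$.
\end{lemma}

\begin{proof}
Each $\la\in\LL_n^{(\s)}$ is uniquely the sum of a nonnegative integer multiple of $\s/s_1$ and an element of $\LL_n^{(\s)}$ with first entry $0$.
\end{proof}

We also use the reflections with which Bousquet-M\'elou and Eriksson proved Theorem~\ref{thm:kl}; see \cite{BME2} or \cite[Section~5]{Savage}. When the other parts are fixed, a part $\la_i$ with $i<n$ ranges over the integers from $\ceil{s_i\la_{i-1}/s_{i-1}}$ (from $0$ if $i=1$) to $\floor{s_i\la_{i+1}/s_{i+1}}$. To \emph{reflect} $\la_i$ is to replace it by the sum of these two bounds minus $\la_i$. Reflecting the parts in a set of pairwise nonadjacent positions is an involution. Its effect on weights is computed from the identity
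\begin{equation}\label{eq:round}
\ceil{\rho a}+\floor{\rho' a}=(\rho+\rho')a\qquad\text{for }a\in\Z\text{ and }\rho+\rho'\in\Z .
\end{equation}

\subsection{The product formula}

When $m\ne\ell$, reflection gives the wrong weight to $\la_1$. Because $a_1=1$, Lemma~\ref{lem:prefix} repairs this at the cost of one factor.

\begin{theorem}\label{thm:three}
Let $\ba$ be the $(k,\ell;m)$-sequence of length $n$, and put $\delta=\ell-m$. Let $\bM_j=\wt(a_{n-2j+1},\dots,a_n)$. Then
\[
G_n^{(\ba)}(x,y)=\prod_{i=1}^n\frac1{1-X^{\be_i}}\ \prod_{j=1}^{\floor{n/2}}\frac{1-X^{\bM_j+\delta\be_{n-2j+1}}}{1-X^{\bM_j}} .
\]
\end{theorem}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. Given $\la\in\LL_n^{(\ba)}$, put $h=\la_n-\ceil{a_n\la_{n-1}/a_{n-1}}$. Delete $\la_n$ and reflect $\la_{n-2},\la_{n-4},\dots$ to obtain $\la'$. The map $\la\mapsto(\la',h)$ is a bijection onto $\LL_{n-1}^{(\ba)}\times\N$.

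Let $T(i,j)=(\kappa_{n-1}i-j,\ i)$, and let $T$ act on series through their exponents. By \eqref{eq:round}, each of $\la_{n-1},\la_{n-3},\dots$ contributes $\kappa_{n-1}$ times itself to the bounds of its neighbors. The only exception is $\la_1$ for even $n$, which contributes $m\la_1=(\kappa_{n-1}-\delta)\la_1$. Hence
\begin{equation}\label{eq:wtchange}
\wt(\la)=T\wt(\la')+h\bx-\begin{cases}0&n\text{ odd},\\ \delta\la'_1\bx&n\text{ even}.\end{cases}
\end{equation}
For odd $n$ this gives $(1-x)G_n^{(\ba)}=T\,G_{n-1}^{(\ba)}$. For even $n$, taking $\la=\ba$ in \eqref{eq:wtchange} shows that $T\wt(a_1,\dots,a_{n-1})=\bM_{n/2}+\delta\bx$. Decomposing $\la'$ as in Lemma~\ref{lem:prefix}, we get
\[
(1-x)\,G_n^{(\ba)}=\frac{1-X^{\bM_{n/2}+\delta\bx}}{1-X^{\bM_{n/2}}}\ T\,G_{n-1}^{(\ba)} .
\]
Finally, $T$ sends the vectors $\be_i$ and $\bM_j$ for length $n-1$ to the vectors $\be_{i+1}$ and $\bM_j$ for length $n$. The theorem follows by induction.
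\end{proof}

The case $k=\ell=2$ covers the increasing arithmetic progressions that start at $1$, which were studied in \cite{SV}. For $(1,3,5,7)$ we find
\begin{equation}\label{eq:1357}
f_4^{(1,3,5,7)}(q)=\frac{1-q^{15}}{(1-q)(1-q^3)(1-q^5)(1-q^{12})(1-q^{16})},
\end{equation}
in agreement with the computation of \cite{BME2} quoted in \cite[Section~1.2]{BBKSZ}.

\subsection{The first factor of the numerator}

\begin{corollary}\label{cor:numerator}
Let $\ba$ be the $(k,\ell;m)$-sequence of length $n\ge4$, where $m\ne\ell$. Put $M_j=|\bM_j|$ and $D_j=M_j+\delta e_{n-2j+1}$. Then
\begin{equation}\label{eq:uni}
f_n^{(\ba)}(q)=\prod_{i=1}^{n-1}\frac1{1-q^{e_i}}\ \prod_{j=1}^{\floor{n/2}}\frac1{1-q^{M_j}}\ \prod_{j=2}^{\floor{n/2}}(1-q^{D_j}).
\end{equation}
Moreover $D_2=m\,e_{n-1}$ and $\chi_{D_2}(f_n^{(\ba)})<0$. If $m>\ell$, then $D_2<|\ba|$. If $m<\ell$, then $D_2>D_3>\dots>D_{\floor{n/2}}>|\ba|$.
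\end{corollary}

\begin{proof}
Put $a_0=\delta$, so that the recurrence for $\ba$ also holds at $i=1$. The identity $(a_n,a_{n-1})=\be_n-\delta\be_{n-1}$ holds for $n=1$ and is preserved by $T$. Therefore $a_i+a_{i-1}=e_i-\delta e_{i-1}$ whenever $i\equiv n\pmod2$. With $M_0=0$, this gives
\[
D_j=M_{j-1}+e_{n-2j+2}.
\]
In particular $D_1=e_n$, which proves \eqref{eq:uni}. Also $M_1=me_{n-1}-e_{n-2}$, so $D_2=me_{n-1}$ and
\[
e_1<\dots<e_{n-1}<M_1<D_2 .
\]
If $\delta<0$, then $D_2<M_2<M_3<\dots\le|\ba|$. If $\delta>0$, then $D_j-D_{j+1}=\delta e_{n-2j+1}-e_{n-2j}>0$. The last $D_j$ is $|\ba|+\delta$ for even $n$ and $|\ba|-1+\delta e_2$ for odd $n$, so it exceeds $|\ba|$. In both cases $D_2$ differs from every exponent in the denominator of \eqref{eq:uni}.
\end{proof}

\section{Polynomic sequences and continued fractions}\label{sec:cf}

In this section and the next, we list sequences and partitions from the largest term down. We write $b_i=s_{n+1-i}$, $\mu_i=\la_{n+1-i}$ and $r_i=b_i/b_{i+1}$. The lecture hall inequalities become $\mu_i\ge r_i\mu_{i+1}$ and $\mu_n\ge0$.

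\subsection{The effect of truncating the continued fraction}

Let $(v_1,\dots,v_{n-1})$ be a word of integers $v_i\ge2$. For $0\le j\le n$, define $B^j=(B^j_1,B^j_2,\dots)$ by
\[
B^j_i=0\quad(i>j),\qquad B^j_j=1,\qquad B^j_i=v_iB^j_{i+1}-B^j_{i+2}\quad(i<j).
\]
Then $B^j_1>\dots>B^j_j$. The \emph{sequence of the word} is $b=B^n$, and the word is the Hirzebruch--Jung continued fraction of $r_1$. Every sequence $b_1>\dots>b_n=1$ with $b_i\mid b_{i-1}+b_{i+1}$ for $1<i<n$ comes from a word. We say that a word \emph{alternates} if $v_i=v_{i-2}$ throughout. The $(k,\ell)$-sequences come from the alternating words. The $(k,\ell;m)$-sequences come from the words that alternate except possibly in the last letter, which is $m$.

We recall two classical identities (see \cite[Section~2.6]{Fulton} for the underlying geometry). Both follow by downward induction on $i$:
\begin{align}
B^{j+1}_i&=v_jB^j_i-B^{j-1}_i&&(i\le j<n),\label{eq:cont}\\
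B^j_iB^h_{i+1}-B^j_{i+1}B^h_i&=B^h_{j+1}&&(i\le j\le h).\label{eq:wr}
\end{align}
By \eqref{eq:cont}, $B^j_i$ increases with $j$ for $j\ge i-1$. The numbers $\epsilon_j=B^j_1+B^j_2$ ($j\ge1$), together with $\epsilon_0=-1$, satisfy
\[
\epsilon_1=1,\qquad \epsilon_{j+1}=v_j\epsilon_j-\epsilon_{j-1}.
\]
Thus their successive differences are positive and nondecreasing. Taking $h=n$ in \eqref{eq:wr} gives $B^j_i-r_iB^j_{i+1}=b_{j+1}/b_{i+1}$, and so
\begin{equation}\label{eq:ceilB}
B^j_i=\ceil{r_iB^j_{i+1}}\qquad(i<j).
\end{equation}

Let $L_j$ be the set of lecture hall partitions for $(B^j_1,\dots,B^j_j)$, padded with zeros, and let $F_j(q)$ be its generating function. By \eqref{eq:ceilB}, $L_j\subseteq L_n$.

\begin{lemma}\label{lem:trunc}
Let $\mu\in L_n\setminus L_j$, where $1\le j<n$. Then there are indices $i\le j\le h<n$ and integers $\alpha\ge0$, $\beta\ge1$ such that
\[
(\mu_i,\mu_{i+1})=\alpha\,(B^h_i,B^h_{i+1})+\beta\,(B^{h+1}_i,B^{h+1}_{i+1}),
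\]
and $\mu_g\ge B^{j+1}_g$ for all $g\le i+1$. In particular, $F_n\equiv F_j\pmod{q^{\epsilon_{j+1}}}$.
\end{lemma}

\begin{proof}
For some $i\le j$ we have $B^j_{i+1}\mu_i<B^j_i\mu_{i+1}$; for $i=j$ this means $\mu_{j+1}>0$. By \eqref{eq:wr}, consecutive vectors in the list $(B^h_i,B^h_{i+1})$, $h=j,\dots,n$, form positively oriented bases of $\Z^2$. The point $(\mu_i,\mu_{i+1})$ lies in the cone spanned by the first and last of them, and not on the first ray. This gives the representation, and with it the bounds for $g=i$ and $g=i+1$. The bounds for smaller $g$ follow from \eqref{eq:ceilB}.
\end{proof}

The pairs $(B^j_1,B^j_2)$ also appear in Olsen's description \cite{Olsen} of the Hilbert bases of some Gorenstein lecture hall cones.

\subsection{Failure of the product formula for nonalternating words}

The next result shows that the first letter to break the alternation produces a negative exponent, whatever letters follow it.

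\begin{proposition}\label{prop:negative}
Suppose that $(v_1,\dots,v_{p-1})$ alternates and $v_p\ne v_{p-2}$, where $3\le p\le n-1$. Put $D=v_p\epsilon_p$. Then $\chi_D(F_n)<0$. If $p\le n-2$, then also $D<|b|$.
\end{proposition}

\begin{proof}
The vector $B^{p+1}$ is the $(v_{p-1},v_{p-2};v_p)$-sequence of length $p+1$, in reverse order, and for this sequence $e_p=\epsilon_p$. So $\chi_D(F_{p+1})<0$ by Corollary~\ref{cor:numerator}, and we may assume $p\le n-2$. If $\epsilon_{p+2}>D$, both claims follow from Lemma~\ref{lem:trunc} and $|b|\ge\epsilon_{p+2}$. Now
\[
\epsilon_{p+2}-D=(v_{p+1}-2)\epsilon_{p+1}+(v_p-2)\epsilon_p+(v_{p-1}-2)\epsilon_{p-1}-\epsilon_{p-2}.
\]
Hence the only case left is
\[
v_{p-1}=v_p=v_{p+1}=2,\qquad v_{p-2}\ge3,\qquad D=\epsilon_{p+2}+\epsilon_{p-2}.
\]
Put $C=B^{p+2}$. We claim that
\begin{equation}\label{eq:C3}
C_3>\epsilon_{p-2}.
\end{equation}
For $p=3$ this reads $3>1$, and for $p=4$ it reads $4>3$. Let $p\ge5$. By \eqref{eq:cont}, the numbers $B^{p-2}_3,\dots,B^{p+2}_3$ form an arithmetic progression. Its difference exceeds $B_3^{p-2}$, because $v_{p-2}\ge3$. Hence $C_3>\frac53B^p_3$. One of $v_3,v_4$ equals $v_{p-2}$, so either $B^p_3>2B^p_4$, or $B^p_4>2B^p_5$ and $B^p_3>\frac32B^p_4$. Since $(v_3,\dots,v_{p-1})=(v_1,\dots,v_{p-3})$, we have $\epsilon_{p-2}=B^p_3+B^p_4<\frac53B^p_3$. This proves \eqref{eq:C3}. It follows that $|b|\ge C_1+C_2+C_3>D$.

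Next we list the $\mu\in L_n\setminus L_{p+1}$ with $|\mu|\le D$. By \eqref{eq:C3}, the index $i$ in Lemma~\ref{lem:trunc} must be $1$. If $(\mu_1,\mu_2)\ne(C_1,C_2)$, then $\mu_1+\mu_2$ is at least $\epsilon_{p+2}+\epsilon_{p+1}$ or at least $\epsilon_{p+3}$. Both numbers exceed $D$, the second because
\[
\epsilon_{p+3}-\epsilon_{p+2}\ge\epsilon_{p-1}-\epsilon_{p-2}>\epsilon_{p-2}.
\]
So $(\mu_1,\mu_2)=(C_1,C_2)$, and $(\mu_3,\dots,\mu_n)$ is a lecture hall partition for the word $(v_3,\dots,v_{n-1})$, of size at most $\epsilon_{p-2}$. Conversely, every such $\mu$ lies in $L_n$, because $\mu_3<C_3$ and $C\in L_n$. It lies outside $L_{p+1}$ by \eqref{eq:wr}.

The words $(v_3,\dots,v_{n-1})$ and $(v_1,\dots,v_p)$ have the same first $p-3$ letters. By Lemma~\ref{lem:trunc}, their generating functions agree up to and including degree $\epsilon_{p-2}$. Since $2\epsilon_{p+2}>D$, we conclude that
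\[
F_n\equiv(1+q^{\epsilon_{p+2}})F_{p+1}\equiv\frac{F_{p+1}}{1-q^{\epsilon_{p+2}}}\pmod{q^{D+1}}.
\]
As $\epsilon_{p+2}\ne D$, this gives $\chi_D(F_n)=\chi_D(F_{p+1})<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume first that $s_1=1$. Equal consecutive terms must be ones, so $\s=(1^t,\ba)$ with $\ba$ increasing, of some length $n$, and $a_1=1$. By Lemma~\ref{lem:prefix},
\begin{equation}\label{eq:ones}
f_{n+t}^{(\s)}(q)=f_n^{(\ba)}(q)\prod_{i=1}^t\frac1{1-q^{|\ba|+i}} .
\end{equation}
In case (i), $\s$ is polynomic by Theorem~\ref{thm:kl}. In case (ii), Corollary~\ref{cor:numerator} shows that $D_2,\dots,D_{\floor{n/2}}$ are distinct elements of $\{|\ba|+1,\dots,|\ba|+t\}$. So $t\ge\floor{n/2}-1$, and the numerator of \eqref{eq:uni} cancels in \eqref{eq:ones}, leaving $n+t$ factors in the denominator.

Conversely, let $\s$ be polynomic. By Theorem~\ref{thm:recip}, $\ba$ comes from a word $(v_1,\dots,v_{n-1})$. If the word alternates, we are in case (i). Otherwise take $p$ and $D$ as in Proposition~\ref{prop:negative}. Since $\chi_D(f_n^{(\ba)})<0$, equation \eqref{eq:ones} forces $|\ba|<D\le|\ba|+t$. Thus $p=n-1$, and $\ba$ is a $(k,\ell;m)$-sequence with $n\ge4$, $m\ne\ell$ and $D=me_{n-1}$. Corollary~\ref{cor:numerator} excludes $m>\ell$, so we are in case (ii).

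Finally, suppose that $\s$ is polynomic and $s_1>1$. Then $(1,\s)$ is increasing, and by Lemma~\ref{lem:prefix} it is polynomic with $1+|\s|$ among its exponents. By what we have just proved, it is a $(k,\ell)$-sequence. But the largest exponent of a $(k,\ell)$-sequence is the sum of its last two terms, which here is at most $|\s|$. This is a contradiction.
\end{proof}

\section{Even-odd product formulas for increasing sequences}\label{sec:free}

\subsection{Free series}

Call a series \emph{free} if it equals $\prod_{\bg\in\Gamma}(1-X^{\bg})^{-1}$ for a finite multiset $\Gamma$ of nonzero vectors in $\N^2$, its \emph{generators}. The \emph{support} of a series is the set of exponents with nonzero coefficient. The support of a free series is closed under addition. Consequently,
\begin{equation}\label{eq:bounded}
\text{a linear form that is bounded above on the support is $\le0$ on it.}
\end{equation}
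A nonzero element of the support that is not a sum of two nonzero elements is a generator. Multiplying a free series by $1-X^{\bg}$, for a generator $\bg$, leaves a free series.

For the rest of this section, $b_1>\dots>b_n$ is a sequence with $n\ge2$ whose even-odd generating function is free. To avoid boundary cases, we rescale it so that $g=\gcd(b_1,\dots,b_n)$ is divisible by $16$, and we append the terms $b_{n+i}=g/2^i$ for $1\le i\le4$. By Lemma~\ref{lem:prefix}, the generating function
\[
G=\sum_\mu X^{\mu_1\bx+\mu_2\by+\mu_3\bx+\cdots}
\]
of the longer sequence is still free. All ratios $r_i$ exceed $1$, and $r_{n+1}=2$. We now put $v_i=\ceil{r_i}\ge2$ and
\[
\be_0=-\by,\qquad\be_1=\bx,\qquad\be_{i+1}=v_i\be_i-\be_{i-1},\qquad U_p=G\prod_{i=1}^p(1-X^{\be_i}).
\]
We write $Y(\bg)$ for the second coordinate of $\bg$, and $\{\cdot\}$ for the fractional part. The positive parts of $\mu$ are distinct. So the contribution $\tau=\mu_{2i}\by+\mu_{2i+1}\bx+\cdots$ of all parts from an even position on is either $0$ or an element of $\by+\N\by+\N(\bx+\by)$. We call such a vector a \emph{tail}.

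The proof is an induction on the following statement.

\medskip\noindent
$H(p)$:\quad \emph{We have $r_i+1/r_{i+1}=v_i$ for $1\le i\le2p-3$, the word $(v_1,\dots,v_{2p-3})$ alternates, and $U_p$ is free.}
\medskip

The statement $H(1)$ holds because $\bx$ is a generator of $G$. Under $H(p)$, none of $r_1,\dots,r_{2p-3}$ is an integer. Hence $2p-3\le n$, and $b_{2p+1}$ is defined.

\begin{lemma}\label{lem:base}
Either $r_1\in\Z$ or $H(2)$ holds.
\end{lemma}

\begin{proof}
The exponents in $U_1$ are $(\ceil{r_1\mu_2}+\mu_3)\bx+\mu_2\by+\tau$, where $\mu_3\le\mu_2/r_2$ and $\tau$ is a tail. The form $(i,j)\mapsto i-(r_1+1/r_2)j$ is bounded above on them. Apply \eqref{eq:bounded} with $\mu_2=\nu$, $\mu_3=\floor{\nu/r_2}$ and $\tau=0$. This gives $\{-r_1\nu\}\le\{\nu/r_2\}$ for all $\nu\in\N$.

Let $P$ be the denominator of $1/r_2$. Taking $\nu=P$ shows that $r_1P\in\Z$. Now take $\nu$ with $\{\nu/r_2\}=1/P$; it is coprime to $P$. If $r_1\notin\Z$, then $\{-r_1\nu\}=1/P$, and so $r_1+1/r_2$ is an integer, necessarily $v_1$. Finally, $\be_2$ is a generator of $U_1$: it lies in the support, $Y(\be_2)=1$, and $Y\ge1$ on all nonzero elements of the support.
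\end{proof}

\subsection{Removing the first $p$ factors}

In this subsection and the next, we assume $H(p)$ for some $p\ge2$. We abbreviate
\[
k=v_1,\qquad \ell=v_2,\qquad r=r_{2p-1},\qquad r'=r_{2p}.
\]
For $\nu\in\Z$ and $z=(z_1,\dots,z_{p-1})\in\N^{p-1}$, define integers by
\begin{equation}\label{eq:nest}
\begin{gathered}
\mu_{2p}=\nu,\qquad\mu_{2p-i}=\ceil{r_{2p-i}\,\mu_{2p-i+1}}+z_i\quad(1\le i<p),\\
\Phi(\nu,z)=\ceil{r_p\mu_{p+1}},
\end{gathered}
\end{equation}
and set
\[
\bu(\nu,z)=\Phi(\nu,z)\,\be_p-\sum_{i=1}^{p-1}z_i\be_i+\nu\by+\floor{\nu/r'}\bx,\qquad\bu(\nu)=\bu(\nu,0).
\]

\begin{lemma}\label{lem:terms}
The series $U_p$ is a sum of monomials, its \emph{terms}, indexed by a vector $z\in\N^{p-1}$ and a lecture hall partition $(\mu_{2p},\mu_{2p+1},\dots)$ for $(b_{2p},b_{2p+1},\dots)$. The exponent of a term is
\[
\bu(\nu,z)-h\bx+\tau,
\]
where $\nu=\mu_{2p}$, $h=\floor{\nu/r'}-\mu_{2p+1}\ge0$, and $\tau$ is the tail $\mu_{2p+2}\by+\mu_{2p+3}\bx+\cdots$.
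\end{lemma}

\begin{proof}
We show for $t=1,\dots,p$ that $G\prod_{1\le i<t}(1-X^{\be_i})$ enumerates the lecture hall partitions $(\mu_t,\mu_{t+1},\dots)$ for $(b_t,b_{t+1},\dots)$, with exponent
\begin{multline*}
(\mu_t+\mu_{t+2}+\dots+\mu_{2p-t})\be_t-(\mu_{t+1}+\mu_{t+3}+\dots+\mu_{2p-t-1})\be_{t-1}\\
-\sum_{i=1}^{t-1}z_i\be_i+\mu_{2p}\by+\mu_{2p+1}\bx+\cdots.
\end{multline*}
Here the $z_i$ are determined by \eqref{eq:nest}. For $t=1$ this is the definition of $G$. Multiplying by $1-X^{\be_t}$ imposes $\mu_t=\ceil{r_t\mu_{t+1}}$. For $t=p$ that gives the lemma.

For $t<p$, we go on to reflect $\mu_{t+2},\mu_{t+4},\dots,\mu_{2p-t}$, which does not affect $z_1,\dots,z_{t-1}$. By \eqref{eq:round} and $H(p)$, the coefficient of $\be_t$, written in the new parts, is
\[
v_t(\mu_{t+1}+\mu_{t+3}+\dots+\mu_{2p-t-1})-(\mu_{t+2}+\mu_{t+4}+\dots+\mu_{2p-t-2})-z_t .
\]
This is the claim for $t+1$.
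\end{proof}

We measure exponents with the two linear forms
\[
\Delta(\bg)=\det(\be_p,\bg),\qquad\Lambda(\bg)=\det(\bg,\be_{p+1}).
\]
Put $d=\Delta(\by)$, $d'=-\Delta(\bx)$ and $\Lambda_i=\Lambda(\be_i)$. Since $\det(\be_i,\be_{i+1})=1$ and $v_i\ge2$, we have
\[
d>d'\ge1,\qquad\Delta(\be_i)<0\quad(i<p),\qquad\Lambda_0>\Lambda_1>\dots>\Lambda_p=1.
\]
Consecutive $\Lambda_i$ are coprime. Also $\Lambda(\bx)=\Lambda_1$ and $\Lambda(\by)=-\Lambda_0=\Lambda_2-k\Lambda_1$, so $\Delta\ge0\ge\Lambda$ on tails.

The function $\Delta(\bu(\nu))=d\nu-d'\floor{\nu/r'}$ is increasing in $\nu$. It equals $0$ at $\nu=0$ and $d$ at $\nu=1$. Thus
\begin{equation}\label{eq:atleastd}
\text{every term with $\nu\ge1$ has $\Delta\ge d$.}
\end{equation}
The terms with $\nu=0$ have exponents $\bu(0,z)$. Since the ceiling function is monotone and subadditive, $\Phi$ is subadditive in $(\nu,z)$. Therefore
\begin{equation}\label{eq:subadd}
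\begin{aligned}
\Lambda(\bu(\nu,z))&\le\Lambda(\bu(\nu))+\Lambda(\bu(0,z)),\\
\Delta(\bu(\nu,z))&=\Delta(\bu(\nu))+\Delta(\bu(0,z)).
\end{aligned}
\end{equation}

We need a second expression for $\bu(\nu,z)$. Write $m=\mu_{2p-1}=\ceil{r\nu}+z_1$. For $3\le i\le p$, put $\sigma_i=\floor{\mu_{2p-i+1}/r_{2p-i+1}}-\mu_{2p-i+2}\ge0$. By $H(p)$,
\[
\ceil{r_{2p-i}\,\mu_{2p-i+1}}=v_i\mu_{2p-i+1}-\mu_{2p-i+2}-\sigma_i .
\]
Substitute this in the definition of $\bu(\nu,z)$. The sum telescopes by the recurrence for the $\be_i$, leaving
\begin{multline}\label{eq:second}
\bu(\nu,z)=\mu_{p+1}\be_{p+1}-\sum_{i=3}^p\sigma_i\be_i+\bigl(\ceil{r_{2p-2}m}-\ell m\bigr)\be_2\\
+\bigl(\ceil{r\nu}+\floor{\nu/r'}\bigr)\bx+\nu\by .
\end{multline}
Call $(\nu,z)$ \emph{tight} if all $\sigma_i$ vanish. For tight pairs, $m$ is a nondecreasing function of $\mu_{p+1}$. A pair with $z_2=\dots=z_{p-1}=0$ is tight, because $\floor{\ceil{\rho a}/\rho}=a$ for $\rho>1$ and $a\in\Z$.

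For $m\in\N$, let $\bp(m)=\bu(0,(m,0,\dots,0))$, and let $t(m)$ be the corresponding value of $\mu_{p+1}$. Then
\begin{equation}\label{eq:pm}
\bp(m)=t(m)\,\be_{p+1}+\bigl(\ceil{r_{2p-2}m}-\ell m\bigr)\be_2 .
\end{equation}
Raising some $z_i$ by $1$ raises $\Phi$ by at least $1$, and $Y(\be_p)>Y(\be_i)$. Hence $Y(\bp(m))$ is increasing in $m$, and the exponent $\bg$ of any term satisfies
\begin{equation}\label{eq:Y}
Y(\bg)\ge Y(\bp(m))+\nu,
\end{equation}
with equality only if $z_2=\dots=z_{p-1}=0$.

\begin{lemma}\label{lem:letter}
The vector $\be_{p+1}$ is a generator of $U_p$, and $v_{2p-2}=\ell$.
\end{lemma}

\begin{proof}
We have $\be_{p+1}=\bu(0,(0,\dots,0,1))$ and $\Delta(\be_{p+1})=1$, while every nonconstant term has $\Delta\ge1$. This proves the first claim.

The second is trivial for $p=2$, so let $p\ge3$. By the first claim and \eqref{eq:pm}, some term has exponent
\[
\bg=t(1)\be_{p+1}=\bp(1)-(v_{2p-2}-\ell)\be_2 .
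\]
Suppose that this term has $m=0$, and hence $\nu=0$. Since $\Lambda(\bg)=0$, equation \eqref{eq:second} shows that it is tight, with $\mu_{p+1}=t(1)$. But then $m=1$. So in fact $m\ge1$, which gives $\Delta(\bg)\ge d'=\Delta(\bp(1))$ and $Y(\bg)\ge Y(\bp(1))$. As $\Delta(\be_2)<0<Y(\be_2)$, we get $v_{2p-2}=\ell$.
\end{proof}

\subsection{Extending the recurrence}

In this subsection we assume in addition that $r_{2p-2}\notin\Z$. Then $r_{2p-2}=\ell-1/\alpha$ for a rational number $\alpha>1$. The recurrence extends by one step precisely when $r=\alpha$. From \eqref{eq:second} we obtain, for all $\nu\in\Z$,
\begin{equation}\label{eq:Lu}
\Lambda(\bu(\nu))=\Lambda_1\bigl(\ceil{r\nu}+\floor{\nu/r'}-k\nu\bigr)+\Lambda_2\bigl(\nu-\floor{\ceil{r\nu}/\alpha}\bigr).
\end{equation}

\begin{lemma}\label{lem:zero}
Let $c=\ceil\alpha$.
\begin{enumerate}[\rm(a)]
\item We have $\Lambda(\bu(0,z))\le0$, and equality implies $\Delta(\bu(0,z))<t(c)$.
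\item If $r\ge\alpha$, then $k-1<\alpha\le r\le k$ and $t(c)=d$. In particular, $\floor{r/\alpha}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:second}, $\Lambda(\bu(0,z))=-\sum\sigma_i\Lambda_i-\floor{m/\alpha}\Lambda_2\le0$. Equality means that the pair is tight and $m<c$. In that case $\bu(0,z)=\mu_{p+1}\be_{p+1}$ with $\mu_{p+1}<t(c)$. This proves (a).

Some term has exponent $t(c)\be_{p+1}=\bp(c)+\be_2$, and by (a) it has $\nu\ge1$. Suppose that $r\ge\alpha$. Then this term has $m\ge\ceil r\ge c$. Since $Y(\be_2)=1$, inequality \eqref{eq:Y} forces $\nu=1$, $m=\ceil r=c$ and $z=0$. So its exponent is $\bu(1)$. Applying $\Delta$ gives $t(c)=d$. Applying $\Lambda$ and using \eqref{eq:Lu} gives $c=k$.
\end{proof}

Let $\bN=\bu(b_{2p})$. Then $\bu(\nu+b_{2p},z)=\bu(\nu,z)+\bN$, and
\begin{equation}\label{eq:offset}
\bu(\nu)=\frac{\nu}{b_{2p}}\bN+\phi(\nu)\,\be_p-\{\nu/r'\}\,\bx,\qquad
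\phi(\nu)=\Phi(\nu,0)-\frac{\nu b_p}{b_{2p}}\ge0 .
\end{equation}
The next lemma shows that $\bN$ spans an extreme ray of the support, and it describes the terms close to that ray.

\begin{lemma}\label{lem:ray}
Put $\eta=\Lambda(\bN)/\Delta(\bN)$ and $\Theta=\Lambda-\eta\Delta$.
\begin{enumerate}[\rm(a)]
\item We have $\eta\ge0$. The form $\Theta$ is $\le0$ on the support of $U_p$, and on $\bu(\nu)$ for all $\nu\in\Z$. In particular, $\Lambda(\bu(\nu))\le0$ for $\nu<0$, with strict inequality if $\eta>0$.
\item Let $\bg$ be a sum of vectors $\bu(\nu)$, $\nu\in\Z$, with $\Delta(\bg)<d$ and $\Lambda(\bg)\ge-\Lambda_1$. For large integers $J$, the vector $\bg+J\bN$ is in the support. Every term with this exponent has $\tau=0$ and $\mu_{2p}=\nu+Jb_{2p}$, where
\[
\nu\le0\qquad\text{and}\qquad\bg=\bu(\nu,z)-h\bx .
\]
In particular, $\Lambda(\bg)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
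(a) By Lemma~\ref{lem:zero}(a), $\Lambda(\bu(0,z))\le-1$ for all but finitely many $z$. By subadditivity it tends to $-\infty$ as $|z|\to\infty$. If $\Lambda(\bN)$ were negative, then $\Lambda(\bu(\nu))$ would tend to $-\infty$ as $\nu\to\infty$. By \eqref{eq:subadd}, only finitely many terms would have $\Lambda\ge0$. But all multiples of $\be_{p+1}$ are in the support. So $\eta\ge0$.

Consequently $\Theta$ is negative on $-\bx$, $\by$ and $\bx+\by$, and $\Theta(\bu(0,z))\le0$. The function $\Theta(\bu(\nu))$ is periodic. By \eqref{eq:subadd}, $\Theta$ is bounded above on the support, and \eqref{eq:bounded} applies. Periodicity extends the conclusion to negative $\nu$, for which $\Delta(\bu(\nu))<0$.

(b) For large $J$, the vector $\bg+J\bN$ is a sum of vectors $\bu(\nu)$ with $\nu\ge0$, so it lies in the support. A term with $\tau\ne0$ has $\Theta\le\Theta(\by)=-\Lambda_0-\eta d<\Theta(\bg)$. So $\tau=0$, and $\bg=\bu(\nu,z)-h\bx$. Then $\Delta(\bu(\nu))\le\Delta(\bg)<d$ gives $\nu\le0$. The last claim follows from (a), \eqref{eq:subadd} and Lemma~\ref{lem:zero}(a).
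\end{proof}

\begin{proposition}\label{prop:step}
We have $r=\alpha$ and $\ceil r=k$. If $r\notin\Z$, then $H(p+1)$ holds.
\end{proposition}

\begin{proof}
Let $P>1$ be the denominator of $1/r'$. Since $\Theta(\be_p)=1$, equation \eqref{eq:offset} and Lemma~\ref{lem:ray}(a) give $\phi(P)=0$. So no rounding occurs in \eqref{eq:nest} for $(\nu,z)=(P,0)$. In particular, $rP$ and $R=rP/\alpha$ are integers, and $\bu(\nu+P)=\bu(\nu)+\bu(P)$.

Choose $\gamma$ with $\{\gamma/r'\}=1/P$; it is coprime to $P$. By \eqref{eq:offset},
\[
\bg_0=P\,\bu(\gamma)+\bu(-\gamma P)=P\phi(\gamma)\,\be_p-\bx .
\]
This vector satisfies the hypotheses of Lemma~\ref{lem:ray}(b). Using \eqref{eq:Lu}, we conclude that
\begin{equation}\label{eq:key}
\Lambda(\bg_0)=\Lambda_1(\beta-1)+\Lambda_2\beta'\le0,
\end{equation}
where $\beta=P\{-r\gamma\}$ and $\beta'=\gamma R-P\floor{\ceil{r\gamma}/\alpha}$. These are integers, and $\beta'\ge-\beta/\alpha$.

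Suppose that $r\notin\Z$. Then $\beta\ge1$, so $\beta'>-\beta$, that is, $\beta'\ge1-\beta$. Since $\Lambda_1>\Lambda_2$, inequality \eqref{eq:key} forces $\beta=1$ and $\beta'=0$. The first equality gives $r+1/r'\in\Z$. The second gives $P\mid R$, so $r/\alpha$ is a positive integer. By Lemma~\ref{lem:zero}(b), $r=\alpha$ and $r+1/r'=\ceil r=k$. Together with Lemma~\ref{lem:letter}, this is $H(p+1)$.

If $r$ and $r/\alpha$ are both integers, Lemma~\ref{lem:zero}(b) gives $r=\alpha=k$. It remains to exclude the possibility that
\[
r\in\Z,\qquad r/\alpha\notin\Z .
\]
In this situation $\beta=0$, and \eqref{eq:Lu} gives
\begin{equation}\label{eq:pair}
\begin{gathered}
\Lambda(\bu(1))=\Lambda_1(r-k)+\Lambda_2(1-\floor{r/\alpha}),\\
\Lambda(\bu(1))+\Lambda(\bu(-1))=\Lambda_2-\Lambda_1 .
\end{gathered}
\end{equation}
There are three possibilities.
\begin{enumerate}[(I)]
\item $\alpha<r$. By Lemma~\ref{lem:zero}(b), $r=k$, $t(c)=d$ and $\Lambda(\bu(1))=0$.
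\item $\alpha>r\ge k$. Then $\Lambda(\bu(1))>0$.
\item $\alpha>r$ and $r<k$. Then $\Lambda(\bu(-1))=\Lambda_1(k-1-r)\ge0$. By Lemma~\ref{lem:ray}(a), $\eta=0$, $r=k-1$ and $\Lambda(\bu(-1))=0$.
\end{enumerate}
Each of $\pm1$ is congruent modulo $P$ to $i\gamma$ for some $0<i<P$. For such $i$ we have $\floor{i\gamma/r'}=i\floor{\gamma/r'}$, so subadditivity gives
\begin{equation}\label{eq:strict}
\Theta(\bu(\pm1))\le i\,\Theta(\bu(\gamma))=\frac iP\bigl(\Lambda(\bg_0)-\eta d'\bigr).
\end{equation}

\smallskip\noindent\emph{The case $\eta>0$.}
Here (I) or (II) holds, and $\Lambda(\bu(\nu))\to-\infty$ as $\nu\to-\infty$. Let $\nu^*$ be the largest integer at which $\Lambda(\bu(\nu))$ attains its maximum over $\nu<0$. Put $\bg=\bu(\nu^*)+\bu(1)$. Then $\Delta(\bg)<d$, and $\Lambda(\bg)>-\Lambda_1$ by \eqref{eq:pair}. We claim that, for large $J$, the coefficient of $X^{\bg+J\bN}$ in $U_p$ exceeds that of $X^{\bg}$.

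These coefficients count expressions as sums of generators. Fix such an expression $E$ for $\bN$. Adding $J$ copies of $E$ maps the expressions for $\bg$ injectively to those for $\bg+J\bN$. So it suffices to find an expression for $\bg+J\bN$ that does not contain $J$ copies of $E$. An expression for $\bu(\nu^*)+J\bN$ does not contain them, because $\Delta(\bu(\nu^*))<0$. We add to it an expression for $\bu(1)$, and we check that the latter uses no generator from $E$. A generator in $E$ has $\Theta=0$, hence $\Lambda>0$, hence $\Delta\ge d$ by Lemma~\ref{lem:zero}(a) and \eqref{eq:atleastd}. If it occurred in an expression for $\bu(1)$, it would equal $\bu(1)$. But $\Theta(\bu(1))<0$ by \eqref{eq:key} and \eqref{eq:strict}. The claim follows.

By Lemma~\ref{lem:ray}(b), the terms with exponent $\bg+J\bN$ give distinct solutions $(\nu,z,h)$ of $\bg=\bu(\nu,z)-h\bx$ with $\nu\le0$. A solution with $\nu=0$ has $h=0$, because $\Lambda(\bg)>-\Lambda_1$, so it corresponds to a term with exponent $\bg$. By the claim, there is a solution with $\nu<0$. For this solution,
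\[
\Lambda(\bu(\nu^*))+\Lambda(\bu(1))\le\Lambda(\bu(\nu))+\Lambda(\bu(0,z))-h\Lambda_1 .
\]
This rules out (II). In case (I) it forces $h=0$, $\Lambda(\bu(0,z))=0$ and $\nu\le\nu^*$. Then Lemma~\ref{lem:zero}(a) gives
\[
\Delta(\bg)=\Delta(\bu(\nu))+\Delta(\bu(0,z))<\Delta(\bu(\nu^*))+d=\Delta(\bg),
\]
a contradiction.

\smallskip\noindent\emph{The case $\eta=0$.}
Now $\Theta=\Lambda$, so (II) is impossible. In (I) and (III), one of $\Lambda(\bu(\pm1))$ is zero. By \eqref{eq:key} and \eqref{eq:strict}, $\Lambda(\bg_0)=0$, that is, $\Lambda_1=\Lambda_2\beta'$. Since $\Lambda_1$ and $\Lambda_2$ are coprime, $\Lambda_2=1$. Hence
\[
p=2,\qquad d=k,\qquad d'=1,\qquad P\{r\gamma/\alpha\}=\beta'=\Lambda_1=\ell .
\]

In case (I), apply Lemma~\ref{lem:ray}(b) to $\bu(1)+\bu(-1)=\be_2-\bx$. We get $\be_2-\bx=\bu(\nu,z)-h\bx$ with $\nu\le0$. With $m=k\nu+z_1$, applying $\Delta$ and $Y$ gives
\[
m=1+\floor{\nu/r'}-h,\qquad\ceil{r_2m}+\nu=1 .
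\]
The second equation requires $m\ge1$. The first then gives $m=1$ and $\nu=0$. So $\ceil{r_2}=1$, which is false.

In case (III), the equation $\Lambda(\bu(P))=0$ reads $\ell(P-P/r')=P-R$. Hence $\ell\le P-R$, and so $0<\{r\gamma/\alpha\}\le1-r/\alpha$. Since $r\ge2$, we obtain
\begin{equation}\label{eq:notgor}
\{(r\gamma+1)/\alpha\}>1/\alpha\qquad\text{whenever }\{\gamma/r'\}=1/P .
\end{equation}
On the other hand, $G(q,q)$ is self-reciprocal. By Theorem~\ref{thm:gor}, there are integers $\gamma_i$ with $\gamma_ib_{i+1}-\gamma_{i+1}b_i=\gcd(b_i,b_{i+1})$. For $i=4$ this gives $\{\gamma_4/r'\}=1/P$. For $i=3$ it gives $\gamma_3=r\gamma_4+1$. For $i=2$ it says that $\{\gamma_3/\alpha\}$ is the reciprocal of the denominator of $1/\alpha$, so $\{\gamma_3/\alpha\}\le1/\alpha$. This contradicts \eqref{eq:notgor}.
\end{proof}

\subsection{The chain of divisors}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
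If $\s$ is standard, then $G_n^{(\s)}$ is free by Theorem~\ref{thm:kl} and Lemma~\ref{lem:prefix}. We note for use below that its generators have total degree at most $|\s|/s_1$.

For the converse we may assume $n\ge2$, and we keep the notation of this section. Let $j\ge2$ be least with $r_{j-1}\in\Z$. Let $p$ be largest such that $H(p)$ holds. By Lemmas~\ref{lem:base} and~\ref{lem:letter} and Proposition~\ref{prop:step}, we have $j\in\{2p-1,2p\}$, the word $(v_1,\dots,v_{j-1})$ alternates, and $r_i+1/r_{i+1}=v_i$ for $i\le j-2$. Thus $(b_j,\dots,b_1)/b_j$ is a $(k,\ell)$-sequence, for suitable $k$ and $\ell$. In particular $b_j=\gcd(b_1,b_2)\ge g$, so $j\le n$.

It remains to show that $r_j,\dots,r_{n-1}$ are integers. Suppose that $r_i$ is the first that is not. Then $(b_i,\dots,b_1)$ is standard; let $F$ be its even-odd generating function, and put $\bw=\wt(b_i,\dots,b_1)/b_i$. Since $i\ge2$, we have $Y(\bw)>0$. Subtracting $\ceil{r_i\mu_{i+1}}\,(b_1,\dots,b_i)/b_i$ from the first $i$ parts of $\mu$ gives a factorization $G=FU$. Here $U$ enumerates the lecture hall partitions $(\mu_{i+1},\mu_{i+2},\dots)$, with $\ceil{r_i\mu_{i+1}}\bw$ added to the contribution of these parts. The nonconstant terms of $U$ have degree greater than $|\bw|$, and the generators of $F$ have degree at most $|\bw|$. By uniqueness of product expansions, $U$ is free.

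With $\nu=\mu_{i+1}$, the exponents of $U$ have the form $\bu(\nu)-h\bx+\tau$, where $h\ge0$, $\tau$ is a tail, and now
\[
\bu(\nu)=\begin{cases}\ceil{r_i\nu}\bw+\nu\bx&i\text{ even},\\ \ceil{r_i\nu}\bw+\nu\by+\floor{\nu/r_{i+1}}\bx&i\text{ odd}.\end{cases}
\]
Each $\bu(\nu)$ with $\nu\in\N$ is in the support. The vector $\bN=\bu(b_{i+1})$ is a sum $b_1\bx+b_2\by+\cdots$ with an odd number of summands, so its first coordinate exceeds its second. Hence the linear form $\Theta$ with $\Theta(\bN)=0$ and $\Theta(\bx)=1$ has $\Theta(\by)<-1$. Since $\Theta(\bu(\nu))$ is periodic, \eqref{eq:bounded} gives $\Theta(\bu(\nu))\le0$. So every term with $\tau\ne0$ has $\Theta<-1$.

The vector $\bg=\bu(1)+\bu(b_{i+1}-1)$ is in the support. For even $i$ it equals $\bN+\bw$, and $\Theta(\bw)=-1/r_i$. For odd $i$ it equals $\bN+\bw-\bx$, and $r_i\Theta(\bw)=-\Theta(\by)-1/r_{i+1}>0$. In both cases $\Theta(\bg)>-1$. Thus $\bg$ comes from a term with $\tau=0$, and
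\[
Y(\bu(\nu))=Y(\bg)=Y(\bN)+Y(\bw)
\]
for some $\nu$. But $Y(\bu(\nu))\le Y(\bN)$ for $\nu\le b_{i+1}$, and $Y(\bu(\nu))\ge Y(\bN)+2Y(\bw)$ for $\nu>b_{i+1}$. This contradiction completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B} does not extend to nondecreasing sequences. The sequence $(1,2,3,7)$ is the $(2,3;2)$-sequence, and its only surviving numerator factor in Theorem~\ref{thm:three} is $1-X^{\bM_2+\bx}$. By Lemma~\ref{lem:prefix}, this factor cancels for the nonstandard sequence $(1,1,2,3,7)$.
\end{remark}

\section{Concluding remarks}\label{sec:end}

We have shown that the $(k,\ell)$-sequences account for all product formulas among increasing sequences: in one variable when consecutive terms are coprime, and in two variables without restriction. Among nondecreasing sequences with coprime consecutive terms, the only other source is the $(k,\ell;m)$-sequences with $m<\ell$.

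The authors of \cite{BBKSZ} asked why, for $k=\ell$, the exponents in the product coincide with the coordinates of the Gorenstein point. Section~\ref{sec:cf} gives a reason. For the increasing sequence of a word $(v_1,\dots,v_{n-1})$, the Gorenstein point satisfies $c_{i+1}=v_{n-i}c_i-c_{i-1}$ with $c_0=-1$ and $c_1=1$; see \cite[Section~2.3]{BBKSZ}. If the sequence is polynomic, its exponents satisfy $\epsilon_{i+1}=v_i\epsilon_i-\epsilon_{i-1}$ with the same initial values. The two lists therefore come from the same continued fraction, read in opposite directions. They coincide exactly when the word is a palindrome. For a $(k,\ell)$-sequence of length $n\ge2$, this means that $k=\ell$ or that $n$ is even.

We close with two problems. First, is every increasing polynomic sequence standard? We expect so. By Theorem~\ref{thm:B}, it is equivalent to ask whether, for increasing $\s$, a product formula for $f_n^{(\s)}(q)$ always lifts to one for $G_n^{(\s)}(x,y)$. Corollary~\ref{cor:A} shows that it does when consecutive terms are coprime.

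Second, the word ``polynomic'' is also used, as in \cite{BBKSZ}, for the weaker property that $1/f_n^{(\s)}$ is a polynomial. Theorem~\ref{thm:three} and \eqref{eq:ones} show that every $(k,\ell;m)$-sequence acquires this property when enough ones are placed in front of it. For instance, by \eqref{eq:1357}, the sequence $(1^{15},3,5,7)$ has it, although it is not polynomic in our sense. Which other sequences have this weaker property?

\end{document}
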